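\documentclass[final]{siamltex}
\usepackage{amsmath,amsfonts}
\renewcommand{\vec}{\mathbf}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}

\title{Schwarz methods for time-harmonic elastic waves: the sharp overlap threshold and how to remove it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brunet, Dolean and Gander showed that the two subdomain Schwarz method with absorbing transmission conditions for the planar Navier equations diverges for small overlap, and they gave a minimal overlap for convergence. We show that this restriction can be removed by changing the traction operator. For a family of tractions containing the physical one, we prove a necessary and sufficient condition on the overlap, valid in every dimension and for all materials. With the pseudo-traction, all Fourier modes other than the two cut-off modes converge for every positive overlap. With an explicit complex Robin parameter, they converge without overlap. For the overlapping methods we also prove convergence in norm with sharp rates, and we show that the result does not extend to three subdomains. In addition, we prove that the classical Schwarz method diverges for every overlap.
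\end{abstract}

\begin{keywords}
Schwarz methods, transmission conditions, Navier equations, pseudo-traction, sharp convergence criteria.
\end{keywords}

\begin{AMS}
65N55, 65N12, 74J05
\end{AMS}

\section{Introduction}

The convergence of a Schwarz method for time-harmonic waves depends on its transmission conditions. For the Helmholtz equation, Despr\'es \cite{Despres} replaced Dirichlet conditions by absorbing ones. Gander, Magoul\`es and Nataf \cite{GMN} optimized complex Robin parameters without overlap, and Gander and Zhang \cite{GZ16} did so with overlap; see Dolean, Gander and Gerardo-Giorda \cite{DGG} for Maxwell's equations. For the Helmholtz equation on two half-spaces, the simplest absorbing condition converges with any positive overlap for all Fourier modes but the cut-off mode. Decompositions with more subdomains are studied in the survey \cite{GZ22}, by Gong et al.\ \cite{GGGLS}, and for Maxwell's equations by Cen et al.\ \cite{CGSY}.

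Elastic waves are harder, because pressure and shear waves are coupled at the interfaces. The work closest to ours is that of Brunet, Dolean and Gander \cite{BDG}, see also \cite{Brunet,BDG2}, which treats two half-planes and positive Lam\'e coefficients. They proved that the classical method diverges for small overlap, and left large overlap open. With the zeroth order Taylor condition, which is the absorbing condition of Lysmer and Kuhlemeyer \cite{LK}, they found stagnating modes without overlap and divergent modes for small overlap. Their main theorem states convergence away from the two cut-off frequencies when the overlap exceeds a value $\delta^*$. Its proof examines the slope of the convergence factor at the shear cut-off. It does not control higher frequencies, and for lower ones it assumes that more overlap does no harm. Methods without overlap that approximate the Dirichlet-to-Neumann map were later developed by Mattesi, Darbas and Geuzaine \cite{MDG} and by Dom\'\i nguez and Turc \cite{DT}.

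We ask when a minimal overlap is needed, and whether local transmission conditions can avoid it. To answer this, we replace the traction by the generalized tractions $\mathcal T^\gamma$, $0\le\gamma\le2$, known from potential theory \cite{Kupradze}. Our main result, Theorem \ref{thm:main}, gives the exact threshold for each of them, in all dimensions and for all materials. For the physical traction, $\gamma=2$, it shows that the value found in \cite{BDG} is sharp, and that convergence holds at the threshold itself. For $\gamma\le1$ the threshold is zero, so that the hypothesis on the overlap disappears.

In Section \ref{sec:classical} we derive the convergence factor and settle the case of the classical algorithm. Section \ref{sec:new} treats the generalized tractions, first without and then with overlap. In Section \ref{sec:norm} we pass from Fourier modes to norms, and we show that three subdomains behave differently.

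\section{Classical Schwarz algorithm for every overlap}\label{sec:classical}

Let $d\ge2$, $\rho,\omega,\mu>0$ and $\lambda+\mu>0$. We consider the Navier equations
\begin{equation}\label{navier}
-\mu\Delta\vec u-(\lambda+\mu)\nabla(\nabla\cdot\vec u)-\omega^2\rho\,\vec u=\vec f
\quad\mbox{for }(x,\vec y)\in\mathbb R\times\mathbb R^{d-1},
\end{equation}
with wave speeds $C_p=\sqrt{(\lambda+2\mu)/\rho}$ and $C_s=\sqrt{\mu/\rho}$. The subdomains are $\Omega_1=\{x<\delta\}$ and $\Omega_2=\{x>0\}$. At step $n$, the parallel Schwarz algorithm computes the outgoing solution $\vec u_j^n$ of \eqref{navier} in $\Omega_j$ with
\begin{equation}\label{schwarz}
\mathcal B_1\vec u_1^n=\mathcal B_1\vec u_2^{n-1}\ \mbox{ at }x=\delta,\qquad
\mathcal B_2\vec u_2^n=\mathcal B_2\vec u_1^{n-1}\ \mbox{ at }x=0 .
\end{equation}
The classical algorithm corresponds to $\mathcal B_j=I$.

We choose units in which $\rho=\omega=C_s=1$, so lengths are measured in multiples of $C_s/\omega$. We take a Fourier transform in $\vec y$, denote by $k\ge0$ the modulus of the Fourier variable, and set
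\[
c=\frac{C_p}{C_s}>1,\quad \kappa=\frac1c,\quad p=\sqrt{k^2-\kappa^2},\quad s=\sqrt{k^2-1},\quad E_p=e^{-p\delta},\quad E_s=e^{-s\delta}.
\]
The roots are taken in $[0,\infty)\cup\ii(0,\infty)$, and for $k<1$ we write $s=\ii\tau$. The cut-off frequencies $\omega/C_p$ and $\omega/C_s$ are now $k=\kappa$ and $k=1$.

After a rotation in $\vec y$, the Fourier variable is $(k,0,\dots,0)$. The first two components of a solution of the homogeneous equations are then given by potentials,
\begin{equation}\label{pot}
\hat u_x=\phi'+\ii k\psi,\qquad \hat u_y=\ii k\phi-\psi',\qquad \phi''=p^2\phi,\quad\psi''=s^2\psi .
\end{equation}
The other $d-2$ components, the SH waves, decouple and solve $\hat u''=s^2\hat u$. As in \cite{BDG}, outgoing means that the errors $\vec e_j^n$ contain only $e^{px},e^{sx}$ in $\Omega_1$, and only $e^{-px},e^{-sx}$ in $\Omega_2$.

Let $J=\operatorname{diag}(-1,1,\dots,1)$ and $(\mathcal R\vec u)(x)=J\vec u(\delta-x)$. All operators used below satisfy $\mathcal B_2\mathcal R=\mathcal R\mathcal B_1$. Moreover, on the fields \eqref{pot}, $\mathcal B_1\hat{\vec u}$ is a linear combination of $\phi,\phi',\psi,\psi'$. We define the $2\times2$ matrix $L(P,\Sigma)$ by
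\[
\mathcal B_1\hat{\vec u}=L(P,\Sigma)(\phi,\psi)^T\quad\mbox{when }\phi'=P\phi,\ \psi'=\Sigma\psi .
\]
Its first column is affine in $P$ and its second is affine in $\Sigma$. We write $D(P,\Sigma)$ for its determinant, up to an irrelevant sign.

\begin{lemma}[Iteration matrix]\label{lem:M}
Assume $D(p,s)\neq0$. The first two components of the interface errors $\vec g_1^n=\mathcal B_1\vec e_1^n|_{x=\delta}$ and $\vec g_2^n=J\mathcal B_2\vec e_2^n|_{x=0}$ satisfy $\hat{\vec g}_j^n=M\hat{\vec g}_{3-j}^{n-1}$, where
\[
M=L(-p,-s)\operatorname{diag}(E_p,-E_s)L(p,s)^{-1}.
\]
The eigenvalues of $M$ are the roots of
\begin{align}
\Pi(z)&=D(p,s)z^2+\big(E_sD(p,-s)-E_pD(-p,s)\big)z-E_pE_sD(-p,-s)\label{Pi}\\
&=(z-E_p)(z+E_s)D(P,\Sigma),\qquad P=p\,\frac{z+E_p}{z-E_p},\quad \Sigma=s\,\frac{z-E_s}{z+E_s}.\label{PiP}
\end{align}
\end{lemma}
\begin{proof}
An error in $\Omega_1$ has potentials $b_1e^{p(x-\delta)}$, $b_2e^{s(x-\delta)}$ and interface data $L(p,s)\vec b$. Its image under $\mathcal R$ is an error in $\Omega_2$ with the same interface data, and with potentials $b_1e^{-px}$, $-b_2e^{-sx}$. Applying $\mathcal B_1$ to this image at $x=\delta$ gives $M$, and the other interface follows by symmetry.

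The eigenvalues are the zeros of $\det\big(zL(p,s)-L(-p,-s)\operatorname{diag}(E_p,-E_s)\big)$. Expanding by columns gives \eqref{Pi}. Since the columns are affine, this matrix also equals $L(P,\Sigma)\operatorname{diag}(z-E_p,z+E_s)$, which gives \eqref{PiP}.
\end{proof}

The convergence factor $\varrho(k)$ is the spectral radius of $M$, completed for $d\ge3$ by the scalar factor of the SH waves. Note that for $|z|\ge1$ the two fractions in \eqref{PiP} have nonnegative real part wherever they are finite.

We also use the Schur--Cohn test. If $\Pi(z)=a_2z^2+a_1z+a_0$ has roots $z_1,z_2$, then
\begin{equation}\label{SC}
\begin{aligned}
\Delta(\Pi)&:=(|a_2|^2-|a_0|^2)^2-|\bar a_2a_1-a_0\bar a_1|^2\\
&\;=|a_2|^4(1-|z_1|^2)(1-|z_2|^2)|1-z_1\bar z_2|^2 .
\end{aligned}
\end{equation}
Hence, when $|a_0|<|a_2|$, the sign of $\Delta(\Pi)$ is that of $1-\max|z_j|$.

\begin{theorem}[Classical Schwarz method with arbitrary overlap]\label{thm:classical}
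Let $d=2$, $\mathcal B_j=I$ and $\delta>0$. Then $\varrho=1$ on $[0,\kappa]\cup\{1\}$ and $\varrho<1$ on $(1,\infty)$. On $(\kappa,1)$, the sign of $\varrho-1$ is that of $F_1F_2$, where
\begin{align*}
F_1&=k^2\sinh\tfrac{p\delta}2\cos\tfrac{\tau\delta}2+\tau p\cosh\tfrac{p\delta}2\sin\tfrac{\tau\delta}2,\\
F_2&=k^2\cosh\tfrac{p\delta}2\sin\tfrac{\tau\delta}2-\tau p\sinh\tfrac{p\delta}2\cos\tfrac{\tau\delta}2 .
\end{align*}
In particular, on this interval $\varrho>1$ if $\tau\delta\le\pi$, and $\varrho<1$ if $\tau\delta$ is a multiple of $2\pi$.
\end{theorem}
\begin{proof}
Here $D(P,\Sigma)=k^2-P\Sigma$, so $D(p,s)\ne0$ and
\[
\Pi(z)=(k^2-sp)(z^2-E_pE_s)+(k^2+sp)(E_s-E_p)z .
\]
If $k<\kappa$ and $|z|>1$, then $P$ and $\Sigma$ lie in the open upper half-plane, so $P\Sigma\ne k^2$. Since $|z_1z_2|=1$, both roots have modulus one. At $k\in\{\kappa,1\}$ the roots are $E_p$ and $-E_s$.

If $k>1$, then $\Delta(\Pi)>0$ is equivalent to
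\[
\frac{k^2-sp}{k^2+sp}>\frac{\sinh((p-s)\delta/2)}{\sinh((p+s)\delta/2)} .
\]
This holds because $(p-s)/(p+s)$ lies strictly between the two sides.

If $\kappa<k<1$, write $k^2-\ii\tau p=re^{-\ii\varphi}$. Then
\[
|a_2|^2-|a_0|^2=2r^2E_p\sinh p\delta,\quad
\bar a_2a_1-a_0\bar a_1=2r^2E_p\big(E_s\sinh(p\delta+2\ii\varphi)-\ii\sin2\varphi\big),
\]
and therefore
\begin{align*}
\Delta(\Pi)&=-8r^4E_p^2\sin2\varphi\,\big(\sin2\varphi\,(1-\cos\tau\delta\cosh p\delta)+\cos2\varphi\sin\tau\delta\sinh p\delta\big)\\
&=-64k^2\tau pE_p^2F_1F_2 .
\end{align*}
For $\tau\delta\le\pi$ we have $F_1>0$. We also have $F_2>0$, since for $\tau\delta<\pi$ we get $k^2\tan\frac{\tau\delta}2>k^2\frac{\tau\delta}2>\tau p\tanh\frac{p\delta}2$. If $\tau\delta$ is a multiple of $2\pi$, then $F_1F_2=-k^2\tau p\sinh^2\frac{p\delta}2<0$.
\end{proof}

The classical method thus has a band of divergent modes just below $k=1$ for every overlap, which answers the question left open in \cite{BDG}. For large overlap, however, this band does not fill the interval $(\kappa,1)$.

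\section{Transmission conditions with generalized tractions}\label{sec:new}

Let $\vec n_j$ be the outer normal of $\Omega_j$. In physical units, the generalized traction is
\[
\mathcal T_j^\gamma\vec u=\mu\,\partial_{\vec n_j}\vec u+(\gamma-1)\mu\,\nabla(\vec u\cdot\vec n_j)+(\lambda+(2-\gamma)\mu)(\nabla\cdot\vec u)\,\vec n_j .
\]
The physical traction is $\mathcal T_j^2$. The pseudo-traction
\[
\mathcal T^1_j\vec u=\mu\,\partial_{\vec n_j}\vec u+(\lambda+\mu)(\nabla\cdot\vec u)\,\vec n_j
\]
is the natural boundary operator of the form $\int\mu\nabla\vec u:\nabla\bar{\vec v}+(\lambda+\mu)(\nabla\cdot\vec u)(\nabla\cdot\bar{\vec v})$. We use in \eqref{schwarz} the operators
\begin{equation}\label{B}
\mathcal B_j=\mathcal T_j^\gamma+\zeta_1\vec n_j\vec n_j^T+\zeta_2(I-\vec n_j\vec n_j^T).
\end{equation}
Since $\mathcal T_j^\gamma-\mathcal T_j^2$ contains only tangential derivatives, these are local members of the general class introduced in \cite{BDG}.

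With $m=\gamma k^2-1$, we obtain from \eqref{pot} that $\mathcal T_1^\gamma\hat{\vec u}=(m\phi+\ii\gamma k\psi',\ \ii\gamma k\phi'-m\psi)$. Hence
\[
L(P,\Sigma)=\begin{bmatrix}m+\zeta_1P&\ii k(\gamma\Sigma+\zeta_1)\\ \ii k(\gamma P+\zeta_2)&-m-\zeta_2\Sigma\end{bmatrix},
\]
\begin{equation}\label{D}
D(P,\Sigma)=m^2-\gamma^2k^2P\Sigma-\zeta_1\zeta_2(k^2-P\Sigma)-\zeta_1P-\zeta_2\Sigma .
\end{equation}
On SH waves, $\mathcal B_1$ acts as $\partial_x+\zeta_2$, so their factor is
\begin{equation}\label{SH}
z_{SH}=\frac{\zeta_2-s}{\zeta_2+s}\,E_s .
\end{equation}

\subsection{A convergent method without overlap}

Without overlap, the Taylor condition of \cite{BDG} stagnates for all $k\ge1$. For the Helmholtz equation this is cured by a complex Robin parameter \cite{GMN}. The same idea works with the pseudo-traction.

\begin{theorem}[Convergence without overlap]\label{thm:nonoverlap}
Let $d\geq2$, $\delta=0$ and, in physical units, $\mathcal B_j=\mathcal T_j^1+2\rho\omega(C_s+\ii C_p)I$. Then $\varrho(k)<1$ for all $k\notin\{\kappa,1\}$.
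\end{theorem}
\begin{proof}
We have $\zeta_1=\zeta_2=\zeta:=2(1+\ii c)$, so $|z_{SH}|<1$ for $k\ne1$. With $T=(z-1)/(z+1)$, equations \eqref{PiP} and \eqref{D} give
\[
\Pi(z)=-\zeta(z^2-1)\Big(\frac pT+sT+F\Big),\qquad F=\zeta(k^2-sp)+\frac{k^2sp-s^4}{\zeta}.
\]
Since $\Pi(1)=-4\zeta p$ and $\Pi(-1)=-4\zeta s$ are nonzero, it suffices to show that $p/T+sT+F\ne0$ for $\Re T\ge0$, $T\ne0$. The case $T=1$ also gives $D(p,s)\ne0$.

If $k>1$, then $\Re(p/T+sT)\ge0$ and $\Re F>0$. If $k<\kappa$, then $\Im(p/T+sT)\ge0$ and $\Im F>0$.

If $\kappa<k<1$, we use $|\zeta|^{-2}<k^2$ and $2\tau p\le cp^2+\kappa\tau^2\le ck^2$ to get
\begin{align*}
\Re F&=2(k^2-|\zeta|^{-2}\tau^4)+2c\tau p(1+|\zeta|^{-2}k^2)>2c\tau p,\\
\Im F&=2ck^2-2\tau p+2|\zeta|^{-2}(k^2\tau p+c\tau^4)>ck^2 .
\end{align*}
Thus $\Re F\,\Im F>2\tau p$. On the other hand, if $F=-p/T-\ii\tau T$ with $\Re T\ge0$, then $\Re F\le\tau|T|$ and $\Im F\le p/|T|$. This is a contradiction.
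\end{proof}

\subsection{The sharp overlap threshold}

From now on we take $0\le\gamma\le2$, $\delta>0$ and the absorbing parameters $\zeta_1=\ii\rho\omega C_p$, $\zeta_2=\ii\rho\omega C_s$, which in our units are $\ii c$ and $\ii$. The choice $\gamma=2$ is the zeroth order Taylor condition of \cite{BDG}. For $c\le2$, the choice $\gamma=c$ is the first order one. We set
\[
N=c+\gamma^2k^2,\qquad Z=m^2+ck^2=1+k^2(N-2\gamma)>0,\qquad K=k^2(N-\gamma)^2,
\]
so that
\begin{equation}\label{DZ}
NZ=K+c,\qquad D(P,\Sigma)=Z-NP\Sigma-\ii cP-\ii\Sigma .
\end{equation}
A subscript $1$ on $p$, $N$, $Z$, $K$, and on the functions of $k$ introduced below, denotes the value at $k=1$. Thus
\[
p_1=\sqrt{1-\kappa^2},\qquad Z_1=c+(\gamma-1)^2,\qquad K_1=(Z_1+\gamma-1)^2 .
\]
The function
\[
h(a)=Z_1^2\,a\coth a+(c^2-1)\,a\tanh a-p_1^2K_1,\qquad a\ge0,
\]
increases strictly to infinity. We put $\delta^*=0$ if $h(0)\ge0$. Otherwise we put $\delta^*=2a^*/p_1$, where $a^*$ is the zero of $h$.

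\begin{theorem}[Necessary and sufficient overlap]\label{thm:main}
Let $d\ge2$, $c>1$, $0\le\gamma\le2$ and $\delta>0$. The algorithm \eqref{schwarz}, \eqref{B} with the absorbing parameters satisfies $\varrho(k)<1$ for all $k\notin\{\kappa,1\}$ if and only if $\delta\ge\delta^*$. More precisely:
\begin{enumerate}
\item[(i)] $\varrho(\kappa)=\varrho(1)=1$;
\item[(ii)] $\varrho<1$ on $[0,1)\setminus\{\kappa\}$ for every $\delta>0$;
\item[(iii)] $\varrho<1$ on $(1,\infty)$ if $\delta\ge\delta^*$, and $\varrho>1$ on some interval $(1,1+\varepsilon)$ if $\delta<\delta^*$.
\end{enumerate}
\end{theorem}

The proof uses the polynomials $A=Z^2+c^2p^2$, $B=1+N^2p^2$ and $G=Z+cNp^2$. By \eqref{DZ} they satisfy $AB=G^2+p^2K^2$. Inserting $p^2=k^2-\kappa^2$ and $\kappa N-1=\kappa\gamma^2k^2$ gives
\begin{equation}\label{ABG}
\begin{gathered}
A=k^2\big(c^2+2(N-2\gamma)+k^2(N-2\gamma)^2\big),\\
B=k^2\big(N^2-\gamma^2\kappa(1+\kappa N)\big),\qquad G=k^2\big((c+1)N-2\gamma-\gamma^2\kappa\big).
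\end{gathered}
\end{equation}

\begin{lemma}[Bounds between the cut-off frequencies]\label{lem:bounds}
For $\kappa\le k\le1$ we have $p_1K\le\sqrt3\,G$ and $K\le\max\{B,(13/4)^2\}$.
\end{lemma}
\begin{proof}
As functions of $k^2$, $K/k^2$ is convex and $G/k^2$ is affine. It therefore suffices to prove the first bound at the two endpoints.

Let $k=1$. Then $G\ge2p_1\sqrt{cNZ}\ge2p_1\sqrt{cK}$ and $\sqrt K\le c+2$. For $c\le3$ this gives $p_1K/G\le(c+2)/(2\sqrt c)\le3/2$. For $c\ge3$ we use instead $K/G\le Z/(cp_1^2)\le c/(c-1)\le3/2$.

Let $k=\kappa$. Then $G=Z=1+\kappa q$ with $q=1-2\gamma\kappa+\gamma^2\kappa^3$, and
\[
\frac KG=N-\frac cZ=\gamma^2\kappa^2+\frac q{1+\kappa q}\le\gamma^2\kappa^2+q\le\max\{1,\,1+4\kappa(\kappa^2+\kappa-1)\},
\]
where the last step uses convexity in $\gamma\in[0,2]$. For $\kappa\le5/8$ the maximum is at most $1+5/128$. For $\kappa\ge5/8$ it equals $5-4(1+\kappa)p_1^2\le5-\frac{13}2p_1^2$, and $\max_{t>0}t(5-\frac{13}2t^2)=\sqrt{1000/351}<\sqrt3$.

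For the second bound, suppose $K>(13/4)^2$. Then $N>\gamma+13/4\ge21\gamma/8$. Since $N\le c+\gamma^2$, we also get $c>13/4+\gamma-\gamma^2\ge5/4$, that is, $\kappa<4/5$. By \eqref{ABG},
\[
B-K=\gamma k^2\big((2-\gamma\kappa^2)N-\gamma(1+\kappa)\big)\ge\gamma^2k^2\Big(\frac{18}{25}\cdot\frac{21}8-\frac95\Big)\ge0 ,
\]
which completes the proof.
\end{proof}

\medskip
{\em Proof of Theorem \ref{thm:main}.}
By \eqref{SH}, $|z_{SH}|$ equals $(1-\tau)/(1+\tau)$ for $k<1$ and $e^{-s\delta}$ for $k\ge1$. It is thus less than one except at $k=1$, and we only need to study $M$. From \eqref{DZ},
\[
|D(\pm(p,s))|^2=\begin{cases}
\big(Z+N\tau|p|\pm(c|p|+\tau)\big)^2,&k<\kappa,\\
(Z\pm\tau)^2+p^2(N\tau\pm c)^2,&\kappa\le k<1,\\
(Z-Nsp)^2+(cp+s)^2,&k\ge1 .
\end{cases}
\]
Therefore, for all $k\ge0$,
\begin{equation}\label{det}
D(p,s)\ne0,\qquad|\det M|=|E_pE_s|\,\frac{|D(-p,-s)|}{|D(p,s)|}<1 .
\end{equation}
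At $k=\kappa$ one root of $\Pi$ is $1$, and at $k=1$ one root is $-1$. Together with \eqref{det}, this proves (i).

For (ii), we factor $\Pi$ with the help of \eqref{DZ}:
\[
N\Pi(z)=K(z-E_p)(z+E_s)-\Phi_p\Phi_s,
\]
\[
\Phi_p=Np(z+E_p)+\ii(z-E_p),\qquad\Phi_s=Ns(z-E_s)+\ii c(z+E_s).
\]
Let $k<1$, $k\neq\kappa$ and $|z|\ge1$. Either $z=-E_s$ and $\Phi_s=-2NsE_s$, or $\Phi_s=(z+E_s)(N\Sigma+\ii c)$ with $\Im\Sigma\ge0$. In both cases $\Phi_s\ne0$. The same argument gives $\Phi_p\ne0$ for $k<\kappa$, and for $k>\kappa$ this follows from $\Re P>0$. Hence a root with $|z|\ge1$ differs from $E_p$ and $-E_s$, and it satisfies
\begin{equation}\label{product}
(NP+\ii)(N\Sigma+\ii c)=K .
\end{equation}

\medskip
{\em The interval $0\le k<\kappa$.} Both factors in \eqref{product} lie in the open upper half-plane, so their product cannot lie in $[0,\infty)$. Thus $\varrho<1$.

\medskip
{\em The interval $\kappa<k<1$.} As $\delta\to\infty$, the moduli of the roots tend to $0$ and to $|D(p,-s)/D(p,s)|$. The latter is less than one, since $D(p,-s)$ is the conjugate of $D(-p,-s)$. By continuity in $\delta$, it suffices to show that there is no root on the unit circle for any $\delta>0$.

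Suppose that $z=-e^{-2\ii\chi_0}$, $\chi_0\in\mathbb R$, is a root. Then
\begin{equation}\label{PS}
P=p\tanh\Big(\frac{p\delta}2-\ii\chi_0\Big),\qquad\Sigma=\tau\cot\Big(\frac{\tau\delta}2-\chi_0\Big)\in\mathbb R .
\end{equation}
Since $\Re P>0$, equation \eqref{product} forces $K>0$ and $\Sigma>0$. Solving $D(P,\Sigma)=0$ for $P$ gives $P=P(t_0)$, where $t_0=1/\Sigma$ and
\[
P(t)=\frac{Zt-\ii}{N+\ii ct}=\frac{Kt-\ii(N+cZt^2)}{N^2+c^2t^2},\qquad t\ge0 .
\]
We follow this curve from $t=0$ to $t=t_0$. It lies in the lower half-plane, so with the principal branch we can write
\[
\artanh\frac{P(t)}p=\xi(t)-\ii\chi(t),\qquad0<\chi(t)<\frac\pi2 .
\]
Here $\xi(0)=0$ and $\sin\chi(0)=B^{-1/2}$. By \eqref{PS}, $\xi(t_0)=p\delta/2$, and we may take $\chi_0=\chi(t_0)$. Since $P'(t)=K/(N+\ii ct)^2$, we have
\[
\xi'-\ii\chi'=\frac{pP'}{p^2-P^2}=\frac{pK}{X+2\ii Gt},\qquad X=B-At^2 .
\]
In particular $\chi$ is increasing, and $\xi'\le0$ where $X\le0$. Where $X>0$, we use $X\le B$, the identity $AB=G^2+p^2K^2$, and the bound $3G^2\ge(p^2+\tau^2)K^2$ from Lemma \ref{lem:bounds}:
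\[
\frac{pK}{\xi'}=X+\frac{4G^2t^2}X\ge B+\frac{3G^2-p^2K^2}B\,t^2\ge B+\frac{\tau^2K^2}B\,t^2 .
\]
With $r=K/B$, we therefore have $\xi'\le pr/(1+r^2\tau^2t^2)$ for all $t\ge0$. Integration gives
\[
\frac{\tau\delta}2\le\arctan(r\tau t_0)<\frac\pi2 .
\]
Consequently $|\tau\delta/2-\chi_0|<\pi/2$, and \eqref{PS} yields $\tau\delta/2-\chi_0=\arctan(\tau t_0)$. Thus
\[
0<\chi(0)\le\chi_0\le\arctan(r\tau t_0)-\arctan(\tau t_0).
\]
This forces $r>1$, that is, $K>B$. With $v=\tau t_0$, the sine of the right-hand side is
\[
\frac{(r-1)v}{\sqrt{(1+r^2v^2)(1+v^2)}}\le\frac{r-1}{r+1}
\]
by the Cauchy--Schwarz inequality. So $B^{-1/2}\le(K-B)/(K+B)$. Writing $\sqrt B=1+b$ with $b>0$, this becomes
\[
K\ge\frac{(1+b)^2(2+b)}b>5+4b+\frac2b\ge5+4\sqrt2>\Big(\frac{13}4\Big)^2 .
\]
Together with $K>B$, this contradicts Lemma \ref{lem:bounds}, and (ii) is proved.

\medskip
{\em The interval $k>1$.} We set
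\[
S=Z+Nsp,\quad w=cp-s>0,\quad\sigma=\frac{(p+s)\delta}2,\quad\theta=\frac{(p-s)\delta}2,\quad a=\frac{p_1\delta}2,
\]
so that $\sigma\theta=a^2$ and $\sigma>a$. The coefficients in \eqref{Pi} are
\[
a_2=D(p,s),\qquad a_1=2e^{-\sigma}(S\sinh\theta-\ii w\cosh\theta),\qquad a_0=-e^{-2\sigma}\bar a_2,
\]
and $|a_2|^2=S^2+w^2-4spK$ by \eqref{DZ}. Hence $\Delta(\Pi)=4e^{-4\sigma}|a_2|^2H\sinh^22\sigma$ with
\begin{align*}
H&=|a_2|^2-S^2\frac{\sinh^2\theta}{\sinh^2\sigma}-w^2\frac{\cosh^2\theta}{\cosh^2\sigma}\\
&=(\sinh^2\sigma-\sinh^2\theta)\Big(\frac{S^2}{\sinh^2\sigma}+\frac{w^2}{\cosh^2\sigma}\Big)-4spK .
\end{align*}

We rewrite $H$ using two identities. The first is
\[
\sinh^2\sigma-\sinh^2\theta=\frac{4sp}{(p+s)^2}(\sinh^2\sigma+W),
\]
where
\begin{equation}\label{W}
W=\frac{\theta^2\sinh^2\sigma-\sigma^2\sinh^2\theta}{\sigma^2-\theta^2}
=a^4\sum_{j\ge2}\frac{2^{2j-1}}{(2j)!}\sum_{l=0}^{j-2}\sigma^{2l}\theta^{2(j-2-l)} .
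\end{equation}
The second is
\begin{equation}\label{Q}
\begin{gathered}
w^2+S^2-(p+s)^2K=k^2Q,\\
Q=(1+\kappa)^2(c-\gamma)^2+\gamma^2(2-\gamma)(2-\gamma\kappa^2)k^2 .
\end{gathered}
\end{equation}
To verify \eqref{Q}, note that the terms linear in $sp$ cancel because $NZ=K+c$. What remains is $A+s^2B-(p^2+s^2)K$. By \eqref{ABG} and $\gamma^2k^2=N-c$, this is $k^2$ times
\[
(2-\gamma)(2-\gamma\kappa^2)N+(c-1)^2-4\gamma+\gamma^2(1+\kappa+\kappa^2),
\]
which equals $Q$. Inserting both identities gives
\begin{equation}\label{Psi}
\begin{gathered}
H=\frac{4sp\,w^2}{(p+s)^2\cosh^2\sigma}(\Psi-1),\\
\Psi=W\Big(1+\frac{S^2}{w^2}\coth^2\sigma\Big)+\frac{k^2Q}{w^2}\cosh^2\sigma .
\end{gathered}
\end{equation}
By \eqref{SC} and \eqref{det}, $1-\max|z_j|$ has the sign of $\Psi-1$.

The function $\Psi$ is smooth in $s$ up to $s=0$. There we have $\sigma=\theta=a$, $S=Z_1$, $w_1^2=c^2-1$ and $W_1=a\sinh a\cosh a-\sinh^2a$. Using \eqref{Q} at $k=1$, we find
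\begin{equation}\label{Psi1}
\Psi_1-1=\frac{\cosh^2a}{w_1^2}\,h(a),\qquad h(0)=Q_1-w_1^2 .
\end{equation}
If $\delta<\delta^*$, then $\Psi_1<1$, so $\varrho>1$ on an interval $(1,1+\varepsilon)$.

Now let $\delta\ge\delta^*$, so that $\Psi_1\ge1$. We compare each term of $\Psi$ with its value at $k=1$, using
\begin{equation}\label{mono}
W\ge W_1>0,\qquad Q\ge Q_1\ge0,\qquad w\le kw_1 .
\end{equation}
The first inequality is the arithmetic-geometric mean inequality for the inner sum in \eqref{W}. The second holds because $0\le\gamma\le2$. The third follows from $w/k=(c^2-1)/(\sqrt{c^2-k^{-2}}+\sqrt{1-k^{-2}})$.

If $h(0)\ge0$, then $k^2Q/w^2\ge1$ by \eqref{Psi1} and \eqref{mono}, and so $\Psi>1$.

If $h(0)<0$, then $p_1^2K_1>Z_1^2$. Since $K_1<N_1Z_1$, this gives $p_1^2N_1>Z_1$. With $p\ge kp_1$ we obtain
\[
Nsp\ge N_1p_1ks\ge Z_1ks/p_1 .
\]
The inequality $p_1^2K_1>Z_1^2$ can also be written as $\gamma-1>Z_1(1-p_1)/p_1$. It implies $\gamma>1$, and also $p_1>1/2$ because $\gamma-1\le1<Z_1$. Therefore
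\begin{align*}
\frac Z{k^2}&=Z_1+s^2(\gamma^2-k^{-2})\ge Z_1+2(\gamma-1)s^2\ge Z_1\Big(1+\frac{1-p_1^2}{2p_1^2}s^2\Big)\\
&\ge Z_1\sqrt{1+\frac{(1-p_1^2)s^2}{p_1^2k^2}}=\frac{Z_1p}{kp_1}.
\end{align*}
Adding the two estimates gives $S\ge Z_1k(p+s)/p_1=Z_1k\sigma/a$. With \eqref{mono}, we conclude that
\begin{equation}\label{gap}
\Psi-\Psi_1\ge\frac{W_1Z_1^2}{a^2w_1^2}\big((\sigma\coth\sigma)^2-(a\coth a)^2\big)>0 .
\end{equation}
Thus $\Psi>1$ for all $k>1$, which proves (iii).\hfill$\square$

\medskip
\begin{corollary}[Pseudo-traction and physical traction]\label{cor}
\begin{enumerate}
\item[(a)] If $0\le\gamma\le1$, in particular for the pseudo-traction, then $\varrho(k)<1$ for all $k\notin\{\kappa,1\}$, every overlap $\delta>0$, every material and every dimension. No $\gamma\in(1,2]$ has this property.
\item[(b)] If $\gamma=2$, then $\delta^*=0$ exactly when $\lambda\le0$. For $\lambda>0$ we have, in physical units, $\delta^*=\alpha C_pC_s/(\omega\sqrt{C_p^2-C_s^2})$, where $\alpha$ is the unique positive root of
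\begin{equation}\label{alpha}
\alpha C_p^2(C_p\cosh\alpha+C_s)=(C_p^3+3C_p^2C_s-4C_s^3)\sinh\alpha .
\end{equation}
\end{enumerate}
\end{corollary}
\begin{proof}
The sign of $h(0)$ is that of $Z_1(1-p_1)-p_1(\gamma-1)$. This quantity is positive for $\gamma\le1$, and it tends to $1-\gamma$ as $c\to\infty$, which proves (a). For $\gamma=2$ and $\alpha=2a$,
\[
\frac{h(a)}{c+1}=\frac{\alpha(c\cosh\alpha+1)}{\sinh\alpha}-\frac{c^3+3c^2-4}{c^2},\qquad\frac{h(0)}{c+1}=\frac{2(2-c^2)}{c^2},
\]
and $c^2-2=\lambda/\mu$.
\end{proof}

The value in (b) is the zero of the function $f$ in the proof of the main theorem of \cite{BDG}. The equation for $\alpha$ printed in the arXiv version of that paper differs from \eqref{alpha} by a factor $\alpha-1$ in front of $3C_p^2C_s-4C_s^3$. This appears to be a misprint, since that equation has no positive root for $C_p=2C_s$. For $C_p=\omega=1$ and $C_s=1/2$, equation \eqref{alpha} gives $\delta^*\approx0.86$, in line with the transition observed there between $\delta=0.8$ and $\delta=1$.

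\section{Convergence in norm and more subdomains}\label{sec:norm}

We keep the assumptions of Theorem \ref{thm:main}. Since $\varrho=1$ at the cut-off frequencies and $M$ need not be normal, convergence in norm requires a further argument.

\subsection{Sharp convergence rates}

We write $\vec g^n=(\vec g_1^n,\vec g_2^n)$, and $\|\cdot\|$ for the norm of $L^2(\mathbb R^{d-1})$. The notation $\asymp$ means equality up to positive constants.

\begin{theorem}[Convergence in norm]\label{thm:norm}
If $\delta\ge\delta^*$, then $\|\vec g^n\|\to0$ for every initial error $\vec g^0\in L^2$. If moreover $\hat{\vec g}^0$ is bounded, then
\[
\|\vec g^n\|=O(n^{-1})\ \mbox{ for }\delta>\delta^*,\qquad\|\vec g^n\|=O(n^{-1/2})\ \mbox{ for }\delta=\delta^*>0,
\]
and both rates are attained. The convergence and the upper bounds also hold for $\vec e_j^n$ in $H^l(\Omega_j\cap\{|x|<R\})$, for all $l$ and $R$. If $\delta<\delta^*$, then $\|\vec g^n\|$ grows exponentially for some $\vec g^0\in L^2$.
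\end{theorem}
\begin{proof}
The modulus $|D(p,s)|$ is bounded below. Hence $M$ is continuous in $k$ and decays exponentially as $k\to\infty$. By \eqref{det}, the smaller eigenvalue then satisfies $|z_2|\le\vartheta_0<1$ uniformly in $k$. Fix $\vartheta\in(\vartheta_0,1)$. Schur triangularization gives
\[
\|M^n\|\le|z_1|^n+\|M\|\sum_{j=0}^{n-1}|z_1|^j|z_2|^{n-1-j}\le C\max\{\varrho(k),\vartheta\}^n,
\]
with $C$ independent of $k$ and $n$. For $\delta\ge\delta^*$, Plancherel's theorem and dominated convergence now give $\|\vec g^n\|\to0$.

Each derivative of $\vec e^n_j$ has a Fourier transform bounded, uniformly in $x$, by a polynomial in $k$ times $|\hat{\vec g}_j^n|$. Since $M$ and $z_{SH}$ decay exponentially, the Sobolev norms of $\vec e_j^n$ on slabs are bounded by a constant times $\|\vec g^{n-1}\|$.

For the rates we expand the dominant eigenvalue, which is simple at both cut-off frequencies. Near $k=1$ it is analytic in $s$. Equation \eqref{PiP} gives $(z+E_s)(Z-\ii cP)=s(z-E_s)(NP+\ii)$, and $P$ tends to $P_1=p_1\tanh a$. Hence
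\begin{equation}\label{exp}
z=-1+s(\delta-2\eta)+O(s^2),\qquad\eta=\frac{K_1P_1+\ii(Z_1+cN_1P_1^2)}{Z_1^2+c^2P_1^2}.
\end{equation}
Here $\Im\eta>0$, and $\delta-2\Re\eta$ has the sign of $h(a)$.

Near $k=\kappa$ the eigenvalue is analytic in $p$, and in the same way
\[
z=1-p(\delta-2\tilde\eta)+O(p^2),\qquad\tilde\eta=\frac{-Kp_1\sin a\cos a+\ii(cZ\cos^2a+Np_1^2\sin^2a)}{Z^2\cos^2a+p_1^2\sin^2a},
\]
with $K,N,Z$ evaluated at $k=\kappa$. Again $\Im\tilde\eta>0$. If $a\le\pi/2$, then $\Re\tilde\eta\le0$. If $a>\pi/2$, then $2\Re\tilde\eta\le K/Z\le\sqrt3/p_1<\delta$ by Lemma \ref{lem:bounds}, since $G=Z$ at $k=\kappa$.

These expansions and \eqref{SH} show that $1-\varrho(k)\asymp|k-k_c|^{1/2}$ on both sides of $k_c\in\{\kappa,1\}$. The only exception is the right side of $k_c=1$ when $\delta=\delta^*$. There $\Psi_1=1$, and \eqref{gap} together with the smoothness of $\Psi$ gives $\Psi-1\asymp s$. By \eqref{SC} and \eqref{Psi}, it follows that $1-\varrho\asymp s^2\asymp k-1$.

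Away from the cut-off frequencies, $\sup\varrho<1$. The upper bounds thus follow from $\int_0^1e^{-n\sqrt t}\,dt\asymp n^{-2}$ and $\int_0^1e^{-nt}\,dt\asymp n^{-1}$. For the lower bounds, let $\hat{\vec g}_1^0=\hat{\vec g}_2^0$ be a unit eigenvector for the dominant eigenvalue of $M$ on $1<k<1+\varepsilon$, and zero elsewhere. Then $\|\vec g^n\|^2\asymp\int_1^{1+\varepsilon}|z_1|^{2n}dk$, which attains the two rates. For $\delta<\delta^*$, the same data give exponential growth.
\end{proof}

\subsection{Three subdomains}

One might hope that the condition $\delta>\delta^*$ gives convergence for any decomposition into strips. This is false for every $\gamma\in[0,2]$.

\begin{theorem}[Divergence with three subdomains]\label{thm:three}
Let $\delta>\delta^*$. For all sufficiently large $\ell$, the parallel Schwarz algorithm with the same transmission conditions and the subdomains $\{x<\delta\}$, $\{0<x<2\ell\}$, $\{x>2\ell-\delta\}$ has an interval of divergent Fourier modes.
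\end{theorem}
\begin{proof}
We consider errors that are symmetric under reflection in $x=\ell$, a property which the iteration preserves. For $\kappa<k<1$, the potentials in the middle subdomain are then multiples of
\[
f_1(x)=\frac{\cosh p(\ell-x)}{\cosh p\ell},\qquad f_2(x)=\frac{\sin\tau(\ell-x)}{\sin\tau\ell}.
\]
Let $M[s]$ denote $M$ as an analytic function of $s$ near $0$. Two iterations multiply $\hat{\vec g}_1$ by $M_\ell M[\ii\tau]$. The matrix $M_\ell$ is built as in Lemma \ref{lem:M}, with $f_1,f_2$ in place of $e^{-px},e^{-sx}$. It depends smoothly on $k$ and on the values of $f_j$ and $f_j'$ at $0$ and $\delta$, as long as $D(-f_1'(0),-f_2'(0))\neq0$.

Fix a small $\beta<0$, and choose $\tau\in(\frac\pi{2\ell},\frac\pi\ell)$ such that $\tau\cot\tau\ell=\beta$. As $\ell\to\infty$, we have $k\to1$, $f_1\to e^{-p_1x}$ and $f_2\to1-\beta x$ in $C^1[0,\delta]$. Since $1-\beta x=e^{-\beta x}+O(\beta^2)$ in $C^1[0,\delta]$,
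\[
\lim_{\ell\to\infty}M_\ell M[\ii\tau]=M[\beta]M[0]+O(\beta^2).
\]
By \eqref{det}, $1$ is a simple eigenvalue of $M[0]^2$. First order perturbation theory and \eqref{exp} show that the limit has the eigenvalue $1-\beta(\delta-2\eta)+O(\beta^2)$. Since $\delta>2\Re\eta$, its modulus exceeds one if $\beta<0$ is small enough. By continuity, the spectral radius exceeds one for all large $\ell$, on an interval of frequencies.
\end{proof}

\section{Conclusions}

For two half-spaces, we determined exactly which overlaps make the Schwarz method with absorbing transmission conditions converge, in every dimension and for all materials, and we found its sharp rates in norm. The minimal overlap in \cite{BDG} is necessary for the physical traction, but it is not intrinsic to elastic waves. The pseudo-traction works with any positive overlap, and with a complex Robin parameter all modes other than the cut-off modes converge without overlap. Our analysis is at the continuous level, for constant coefficients and flat interfaces, and we have not tested the new conditions numerically. By Theorem \ref{thm:three}, an extension to many subdomains needs restrictions on the decomposition or a change in the iteration, such as Krylov acceleration.

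\end{document}
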